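\documentclass[prd,nofootinbib,11pt,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\def\lgb{\lambda_{\scriptscriptstyle GB}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Baryon Transparency Beyond Leading Order in the Inverse Coupling\\ in a Holographic Model of Heavy Ion Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holographic collisions of sheets of energy and baryon number become more transparent when the gauge coupling is reduced. This has been shown numerically, to first order in the two four-derivative bulk couplings $\lgb$ and $\beta$. We solve the same model analytically near the lightcone, in the limit of thin sheets, without expanding in the couplings. The energy density is obtained in closed form. The baryon number density is obtained in closed form on two lines in the $(\lgb,\beta)$ plane, along which transparency grows strictly as the coupling is reduced, and to every order by quadratures elsewhere. We give the complete second-order correction and find that the $\beta^2$ term reinforces the linear one at late times. We also locate the region in which the nonperturbative evolution breaks down. For a dilute projectile the problem is solved exactly for sheets of any thickness. Transparency is then monotonic in $\beta$, and becomes complete when the current saturates the conformal collider bound. Our formulae account for several features of existing simulations, although they give a weaker $\beta$-dependence than was reported at finite width.
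\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Intro}

Folkestad, Grozdanov, Rajagopal and van der Schee~\cite{FGRS} have shown that inverse-coupling corrections reduce baryon stopping in holographic collisions. They were addressing a discrepancy. At infinite coupling most of the baryon number comes to rest near mid-rapidity~\cite{CMST}, while at RHIC and the LHC it stays within about two units of the beam rapidity~\cite{Busza}. They collided planar sheets of width $w$ and energy per unit area $m^3$ in a bulk theory with two four-derivative couplings, $\lgb$ and $\beta$. They found that the fraction $R_{\rm LC}$ of the baryon number within $2w$ of the lightcones grows with $\beta$ and with $-\lgb$.

That calculation is numerical, is linear in the couplings, and was done at two widths. For thin sheets the linear effect was large. The authors therefore singled out the higher orders as the next problem, and expected them to moderate the growth. We know of no calculation of these terms. For the energy density alone, the second order in $\lgb$ is known numerically~\cite{GS}.

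Our calculation builds on three earlier analytic results. First, Albacete, Kovchegov and Taliotis~\cite{AKT} solved the collision of a weak and a strong delta-function shock in Einstein gravity, in the eikonal approximation. The inverse square root kernel that appears below generalizes the one in their formula for proton stopping. The authors of Ref.~\cite{CMST} suggested that such a picture might apply on the lightcone in symmetric collisions, and a Maxwell field crossing one shock was studied in Ref.~\cite{Avsar}. Second, Hofman~\cite{Hofman} showed that four-derivative terms rescale the time delay caused by a shock by the energy flux factors of conformal collider physics~\cite{HM}. Third, Rychkov~\cite{Rychkov} found that colliding waves in higher-curvature gravity in flat space obey a Monge-Amp\`ere equation. He discussed its two-pulse solution, due to Ignatov and Poponin, and the failure of that solution for strong pulses.

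Our aim is to follow the baryon number in the symmetric collisions of Ref.~\cite{FGRS} beyond linear order. We use the width as the small parameter, rather than the couplings. For $mw\to0$ we obtain $R_{\rm LC}$ in closed form on two lines in coupling space, and a recursion that generates every order elsewhere. At late times the first two orders are
\begin{equation}\label{Headline}
R_{\rm LC}\simeq\frac{0.183}{t\sqrt{m^3w}}\left[1+16\beta-\lgb-\tfrac32\lgb^2+199\,\beta\,(4\beta+\lgb)+\ldots\right].
\end{equation}
These results are the leading term of a matched asymptotic expansion, with errors estimated by power counting. When one sheet is dilute no expansion is needed, and we show that transparency increases with $\beta$ until there is no stopping at all.

Section~\ref{Sec:Model} sets up the model and Section~\ref{Sec:Analysis} solves it in the thin-sheet limit. The results are in Section~\ref{Sec:Results}, together with a comparison to simulations that includes one disagreement we have not resolved. Section~\ref{Sec:Discussion} discusses their scope.

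\section{The holographic model}\label{Sec:Model}

The action is that of Ref.~\cite{FGRS},
\begin{align}\label{Action}
S=\frac{1}{2\kappa_5^2}\int d^5x\sqrt{-g}\,\Big[&R+\frac{12}{L^2}+\frac{\lgb L^2}{2}\big(R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\big)-\frac{\epsilon^2L^2}{4}F^2\nonumber\\
&+\beta\epsilon^2L^4\big(RF^2-4R^{\mu\nu}F_{\mu\rho}F_\nu{}^{\rho}+R^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}\big)\Big].
\end{align}
As in the thin-sheet calculations of that work, we take $\epsilon\to0$, so the gauge field does not backreact. The AdS radius equals one if $L^2=2/(1+\sqrt{1-4\lgb})$. We write $\hat\lambda=\lgb L^2$ and $\hat\beta=\beta L^2$, so that $1-2\hat\lambda=\sqrt{1-4\lgb}$, and define
\begin{equation}\label{Kappas}
\gamma=\frac{\hat\beta}{1+24\hat\beta},\qquad \nu=\frac{2\hat\lambda}{1-2\hat\lambda},\qquad
\kappa_J=1-32\gamma,\qquad \kappa_T=1+4\nu .
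\end{equation}
In terms of the conformal collider parameters, $\kappa_J=1+2a_2/3$ and $\kappa_T=1+t_2/3$. Positivity of the energy flux requires $\kappa_J\geq0$ and $\kappa_T\geq0$~\cite{HM,Hofman}. These conditions read $-1/24<\hat\beta\leq1/8$ and $\lgb\geq-7/36$.

With $x_\pm=t\pm z$ and the boundary at $u=0$, a left-moving sheet is the exact solution
\begin{equation}\label{Shock}
ds^2=\frac{-dx_+dx_-+u^4h(x_+)\,dx_+^2+du^2+d\mathbf{x}_\perp^2}{u^2},\qquad A\propto u^2q(x_+)\,dx_+ .
\end{equation}
The right-moving sheet has $x_+\leftrightarrow x_-$. In the normalization of Refs.~\cite{FGRS,GS}, the stress tensor is $\sqrt{1-4\lgb}$ times the $u^4$ coefficient of $u^2g_{\mu\nu}$ in Fefferman-Graham coordinates. Sheets with unit baryon number and energy $m^3$ per unit area therefore have
\begin{equation}\label{Profiles}
q(x)=\frac{e^{-x^2/2w^2}}{\sqrt{2\pi}\,w},\qquad h=Hq,\qquad H=\frac{m^3}{\sqrt{1-4\lgb}} .
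\end{equation}
We denote the integrals of $q$, $h$ and $p$ from $-\infty$ by $Q$, $p$ and $P$ respectively. The couplings will appear mainly through
\begin{equation}\label{Ks}
K_J=\frac{\kappa_J}{\sqrt{1-4\lgb}}=1-32\beta+2\lgb+\ldots,\qquad
K_T=\frac{\kappa_T}{\sqrt{1-4\lgb}}=1+10\lgb+\ldots .
\end{equation}

Planar symmetry reduces the gauge field to a single scalar. Write the metric as $g_{ab}dx^adx^b+\Sigma^2d\mathbf{x}_\perp^2$, with $a,b$ running over $t,z,u$, and define
\begin{equation}\label{WY}
W_{ab}=\frac{\nabla_a\nabla_b\Sigma}{\Sigma}-g_{ab},\qquad Y=\frac{(\nabla\Sigma)^2}{\Sigma^2}-1 .
\end{equation}
Both vanish in empty AdS. Set $F_{ab}=\varepsilon_{abc}V^c$, so that $F^2=-2V^2$.

The bracket multiplying $\beta$ in \eqref{Action} equals $\frac14\delta^{\mu\nu\rho\sigma}_{\alpha\beta\gamma\delta}F_{\mu\nu}F^{\alpha\beta}R^{\gamma\delta}{}_{\rho\sigma}$. This is $2F^2$ times the sum of the three sectional curvatures of the space spanned by $V$ and $\mathbf{x}_\perp$. One of these is $-1-Y$, and the other two are $-1-W_{ab}V^aV^b/V^2$. The gauge field Lagrangian is thus proportional to $(1+24\hat\beta)M_{ab}V^aV^b$, with
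\begin{equation}\label{Mdef}
M_{ab}=(1+8\gamma Y)\,g_{ab}+16\gamma\,W_{ab}.
\end{equation}
The Maxwell equations say that the one-form $\Sigma^2M_{ab}V^b$ is closed, and the Bianchi identity says that $V$ has no three-dimensional divergence. Hence
\begin{equation}\label{Dual}
\Sigma^2M_{ab}V^b\propto\partial_a\phi,\qquad \nabla_a\left[\Sigma^{-2}(M^{-1})^{ab}\partial_b\phi\right]=0 .
\end{equation}

The baryon current is the boundary value of the radial canonical momentum~\cite{FGRS}, which by \eqref{Dual} is the curl of $\phi$. We normalize $\phi$ so that
\begin{equation}\label{Dict}
\rho=-\partial_z\phi\,\big|_{u=0},\qquad J^z=\partial_t\phi\,\big|_{u=0}.
\end{equation}
The boundary value of $\phi$ is then the baryon number to the right of $z$. The absence of an external field means that $\phi$ has no $\ln u$ term. Before the collision $\phi=Q(x_-)+1-Q(x_+)$. After a symmetric collision,
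\begin{equation}\label{Rdef}
R_{\rm LC}(t)=\phi\big|_{u=0,\;x_-=2w}-\phi\big|_{u=0,\;x_-=-2w}.
\end{equation}

We can check \eqref{Mdef} on the Einstein black brane with blackening factor $1-k_0u^4$. There $M^z{}_z=1-24\gamma k_0u^4$ and $M^t{}_t=1+8\gamma k_0u^4$. The first reproduces the $\beta$-correction to the electrostatic potential in Ref.~\cite{FGRS}. Their ratio reproduces the longitudinal speed of light in Eq.~(3.34) of Ref.~\cite{Hofman}, with $a_2=-48\gamma$.

\section{Analysis of the model and details of the thin-sheet limit}\label{Sec:Analysis}

A ray that crosses a sheet at depth $u$ is delayed by $Hu^4$~\cite{DtH}. What emerges within a few widths of the lightcone must therefore have crossed at $Hu^4\lesssim w$. Returning to the boundary costs a further delay $u^2/x_+$. This identifies the scaling
\begin{equation}\label{Scaling}
\delta\equiv(mw)^{3/2}\to0,\qquad x_-\sim w,\qquad u\sim w\,\delta^{-1/2},\qquad x_+\sim w/\delta,
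\end{equation}
which we take at fixed $\lgb$ and $\beta$. The evolution has two stages. While the sheets overlap, $x_\pm\sim w\ll u$, and each depth evolves independently. Afterwards the fields propagate freely. We solve the first stage for the metric and then for the gauge field, and match both to the second.

We first put the incident sheet \eqref{Shock} in suitable coordinates. Consider the null geodesics that enter it at constant $u=\bar u$ and $x_-=X_-$. With $X_+=x_+$ as parameter, they obey $u''=2u^3h$ and $x_-'=u^4h+u'^2$. In the coordinates $(X_\pm,\bar u)$ the metric is exactly
\begin{equation}
ds^2=u^{-2}\left[-dX_+dX_-+(\partial u/\partial\bar u)^2d\bar u^2+d\mathbf{x}_\perp^2\right].
\end{equation}
For $X_+\sim w$ we have $\bar u^2P={\cal O}(\delta)$, and the geodesics are
\begin{equation}\label{Rosen}
u=\bar u\left[1+2\bar u^2P(X_+)+{\cal O}(\delta^2)\right],\qquad x_-=X_-+\bar u^4p(X_+)+{\cal O}(\delta w).
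\end{equation}
Dropping the bar, each incident sheet has the form
\begin{equation}\label{Inner}
ds^2=u^{-2}\left[-e^{2\omega}dX_+dX_-+e^{2c}du^2+e^{2b}d\mathbf{x}_\perp^2\right],\qquad \omega,c,b={\cal O}(\delta),
\end{equation}
with $\omega=b=-c/2=-2u^2P$. We use the form \eqref{Inner} throughout the overlap.

The metric perturbation is small, but its curvature is not, because $u\partial_\pm\sim\delta^{-1/2}$ while $u\partial_u\sim1$. In an orthonormal frame, terms with two $X$-derivatives are ${\cal O}(1)$. Mixed $(\pm,u)$ components of the curvature are ${\cal O}(\delta^{1/2})$, and all other departures from AdS are ${\cal O}(\delta)$. Thus $Y\to0$, and $W$ reduces to the $2\times2$ block $N^A{}_B=u^2\partial^A\partial_Bb$. Here $A,B=\pm$, and indices are raised with $\eta_{AB}dX^AdX^B=-dX_+dX_-$.

The exact gravitational equations are \eqref{GravA} and \eqref{GravB} of Appendix~\ref{App}. They involve ${\cal G}^a{}_b$, the Einstein tensor of $g_{ab}$ minus $\delta^a_b$. At leading order \eqref{GravA} gives
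\begin{equation}
{\cal G}^A{}_B=2\left(N^A{}_B-\delta^A_B\tr N\right),\qquad {\cal G}^u{}_u=-2\tr N+2\nu\det N .
\end{equation}
The first equation is solved by $c=-2b$, and the second determines $\omega$. The mixed equations fix an off-diagonal metric component of relative order $\delta^{3/2}$, which does not feed back. It follows that $\tr{\cal G}=-4\tr N+2\nu\det N$ and $\tr({\cal G}W)=-4\det N$. Equation \eqref{GravB} then becomes $\tr N=2\nu\det N$. Setting $b=-2u^2\psi$ and using subscripts on $\psi$ for $X$-derivatives, we find
\begin{equation}\label{MA}
\psi_{+-}+\alpha_T\left(\psi_{++}\psi_{--}-\psi_{+-}^2\right)=0,\qquad \alpha_T\equiv(\kappa_T-1)\,u^4 .
\end{equation}
Before the collision $\psi=P(X_+)+P(X_-)$.

At each depth, \eqref{MA} is a Monge-Amp\`ere equation of the kind met in Ref.~\cite{Rychkov}. Its two-pulse solution is
\begin{equation}\label{MAsol}
\psi_\pm=p(\xi_\pm),\qquad X_\pm=\xi_\pm+\alpha_T\,p(\xi_\mp).
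\end{equation}
To verify this, let $h_\pm=h(\xi_\pm)$ and invert the Jacobian of $X(\xi)$, whose determinant is $D=1-\alpha_T^2h_+h_-$. One finds
\begin{equation}\label{Hess}
\psi_{\pm\pm}=\frac{h_\pm}{D},\qquad \partial_+\psi_-=\partial_-\psi_+=-\frac{\alpha_Th_+h_-}{D},
\end{equation}
so $\psi$ exists and satisfies \eqref{MA}.

We turn to the gauge field. By the same power counting, \eqref{Dual} becomes two-dimensional up to relative corrections ${\cal O}(\delta)$, with
\begin{equation}\label{Minner}
u^2M_{AB}=\eta_{AB}+\alpha_J\psi_{AB},\qquad \alpha_J\equiv(\kappa_J-1)\,u^4 .
\end{equation}
We solve $\partial_AV^A=0$ by $V^\pm\propto\mp2\partial_\mp\chi$. The first equation in \eqref{Dual} then reads
\begin{equation}
\partial_\pm\phi=\mp\left[\partial_\pm\chi+2\alpha_J\left(\psi_{\pm\pm}\partial_\mp\chi-\psi_{+-}\partial_\pm\chi\right)\right].
\end{equation}
With $\phi=r+l$ and $\chi=r-l$, these are the two-form equations
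\begin{equation}
dX_-\wedge dr=\alpha_J\,d\psi_+\wedge d(r-l),\qquad dX_+\wedge dl=\alpha_J\,d\psi_-\wedge d(l-r).
\end{equation}
Substituting \eqref{MAsol} and defining $\Delta=\alpha_J-\alpha_T$, we obtain
\begin{equation}\label{System}
\frac{\partial r}{\partial\xi_+}=h_+\frac{\partial}{\partial\xi_-}\left(\alpha_J\,l-\Delta\,r\right),\qquad
\frac{\partial l}{\partial\xi_-}=h_-\frac{\partial}{\partial\xi_+}\left(\alpha_J\,r-\Delta\,l\right).
\end{equation}
The initial conditions are $r\to Q(\xi_-)$ as $\xi_+\to-\infty$, and $l\to1-Q(\xi_+)$ as $\xi_-\to-\infty$. No expansion in the couplings has been made.

If $\alpha_J\Delta=0$, the solution is
\begin{equation}\label{Exact}
r=Q\big(\xi_--\Delta\,p(\xi_+)\big),\qquad l=1-Q\big(\xi_+-\Delta\,p(\xi_-)\big).
\end{equation}
For general couplings, the terms of degree $n$ in $(\alpha_J,\Delta)$ follow from $r_0=Q(\xi_-)$ and $l_0=1-Q(\xi_+)$ by
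\begin{equation}\label{Recursion}
r_n=\int_{-\infty}^{\xi_+}\!d\xi_+\,h_+\frac{\partial(\alpha_Jl_{n-1}-\Delta r_{n-1})}{\partial\xi_-},\qquad
l_n=\int_{-\infty}^{\xi_-}\!d\xi_-\,h_-\frac{\partial(\alpha_Jr_{n-1}-\Delta l_{n-1})}{\partial\xi_+}.
\end{equation}
Each term is a finite sum of products of functions of one variable, and every $l_n$ vanishes as $\xi_+\to\infty$. The first terms are $r_1=-\Delta\,p(\xi_+)q(\xi_-)$ and $l_1=\Delta\,p(\xi_-)q(\xi_+)$. Using $\int q^2=1/(2\sqrt\pi w)$, the next is
\begin{equation}\label{r2}
r_2\big|_{\xi_+\to\infty}=\tfrac12\Delta^2H^2q'(\xi_-)+\frac{\alpha_J\Delta H^2}{2\sqrt\pi\,w}\,q(\xi_-).
\end{equation}

We now match to the second stage in the range $w\ll x_+\ll w/\delta$. There \eqref{Rosen} and \eqref{MAsol} give $x_-=\xi_-+\kappa_THu^4$. The gravitational field is conveniently described by $U\equiv-W_{--}/2u^2$, which equals $\psi_{--}$ in the overlap. With $s=u^2$, the outgoing fields are
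\begin{align}
U_{\rm out}&=h(x_--\kappa_THs^2),\label{Uout}\\
\phi_{\rm out}&=Q(x_--\kappa_JHs^2)+C\,\frac{H^2s^4}{2\sqrt\pi\,w}\,q(x_--\kappa_JHs^2)+\ldots,\label{Phiout}
\end{align}
where
\begin{equation}\label{Cdef}
C\equiv(\kappa_J-1)(\kappa_J-\kappa_T)=256\,\beta\,(4\beta+\lgb)+\ldots .
\end{equation}
The omitted terms in \eqref{Phiout} are of third and higher order in the couplings. By \eqref{Exact}, they all vanish when $C=0$.

For the second stage, boost to the frame in which $x_+$, $x_-$ and $u$ in \eqref{Scaling} have the same size. The boost multiplies $W_{--}$ by $\delta$, so the outgoing gravitational wave is an ${\cal O}(\delta)$ perturbation of empty AdS. Equation \eqref{Dual} reduces to
\begin{equation}\label{Free}
\partial_+\partial_-\phi=\partial_s(s\,\partial_s\phi).
\end{equation}
Appendix~\ref{App} shows that $U$ obeys the same equation, and that $T_{--}=\sqrt{1-4\lgb}\;U|_{u=0}$.

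For a mode $e^{kx_-}$, \eqref{Free} is the radial heat equation in a plane, with $x_+$ as time. Its kernel from $s$ to the origin is $(k/x_+)e^{-ks/x_+}$. Inverting the Laplace transform gives
\begin{equation}\label{Prop}
\phi\big|_{u=0}=\frac{1}{x_+}\int_0^\infty ds\;\partial_-\phi_{\rm out}\!\left(x_--\frac{s}{x_+},\,s\right).
\end{equation}
For data of the form $f(x_--\kappa Hs^2)$, we change variables to the total delay $y=s/x_++\kappa Hs^2$. Since $(1+2\kappa Hx_+s)^2=1+4\kappa Hx_+^2y$, the boundary value is
\begin{equation}\label{Kernel}
\int_0^\infty dy\,\frac{f'(x_--y)}{\sqrt{1+4\kappa Hx_+^2\,y}} .
\end{equation}

\section{Results}\label{Sec:Results}

\subsection{Colliding thin sheets}

In the limit \eqref{Scaling} we may set $x_+=2t$, $\rho=\partial_-\phi$ and ${\cal E}=T_{--}$. Applying \eqref{Kernel} to \eqref{Uout} and \eqref{Phiout}, the densities near the right-moving lightcone are
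\begin{equation}\label{Densities}
\frac{\cal E}{m^3}=\int_0^\infty\!dy\,\frac{q'(x_--y)}{\sqrt{1+16K_Tm^3t^2y}},\qquad
\rho=\int_0^\infty\!dy\,\frac{q'(x_--y)}{\sqrt{1+16K_Jm^3t^2y}} .
\end{equation}
The first formula holds to all orders in $\lgb$. The second holds to first order for general couplings, and to all orders on the two lines where $C=0$:
\begin{equation}\label{Lines}
\beta=0\qquad\text{or}\qquad\beta=-\frac{\lgb}{4\left(3-2\sqrt{1-4\lgb}\right)} .
\end{equation}
The second line is $\kappa_J=\kappa_T$. It leaves the origin along $\beta=-\lgb/4$, into the quadrant favored by the phenomenological estimates of Ref.~\cite{FGRS}.

On the second line $\rho$ and ${\cal E}/m^3$ are the same function. At infinite coupling, this explains the observation in Ref.~\cite{CMST} that the charge follows the energy on the decaying maxima.

\subsection{Effect of $\beta$ and $\lgb$ on the baryon number on the lightcone}

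Define
\begin{equation}
\sigma=16K_J\,m^3w\,t^2,\qquad G(\eta)=\frac{e^{-(\eta-2)^2/2}-e^{-(\eta+2)^2/2}}{\sqrt{2\pi}},
\end{equation}
and note that $G>0$ for $\eta>0$. To propagate the second term of \eqref{Phiout}, we write $H^2s^4q$ as the second $\kappa_J$-derivative of the antiderivative of $Q(x_--\kappa_JHs^2)$. Equations \eqref{Rdef} and \eqref{Kernel} then give
\begin{equation}\label{RLC}
R_{\rm LC}={\cal R}(\sigma)+C\,{\cal R}_2(\sigma)+\ldots,
\end{equation}
where
\begin{equation}\label{Rfuns}
{\cal R}(\sigma)=\int_0^\infty\!\frac{G(\eta)\,d\eta}{\sqrt{1+\sigma\eta}},\qquad
{\cal R}_2(\sigma)=\frac{3\sigma^2}{8\sqrt\pi}\int_0^\infty\!d\eta\,G(\eta)\int_0^\eta\!\frac{\eta'^2\,d\eta'}{(1+\sigma\eta')^{5/2}} .
\end{equation}
This is our main result. It is complete through second order for any couplings, and \eqref{Recursion} supplies the higher orders. On the lines \eqref{Lines}, $R_{\rm LC}={\cal R}(\sigma)$ to all orders.

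The function ${\cal R}$ is strictly decreasing. With $v=\sqrt{1-4\lgb}$, the two lines have $K_J=1/v$ and $K_J=(4-3v)/v^2$. Both decrease as $\lgb$ is lowered from zero to $-7/36$. Along either line, therefore, $R_{\rm LC}$ increases strictly at every time as the gauge coupling is reduced.

At first order, \eqref{Ks} and \eqref{RLC} give
\begin{equation}\label{Linear}
R_{\rm LC}={\cal R}-\sigma{\cal R}'\,(32\beta-2\lgb),\qquad \sigma=16\,m^3w\,t^2 .
\end{equation}
The greater sensitivity to $\beta$ noticed in Ref.~\cite{FGRS} thus has a simple origin. The coupling $\beta$ changes the time delay of the gauge field directly. The coupling $\lgb$ only changes the metric produced by a given energy.

For $\sigma\gg1$, with the limit $\delta\to0$ taken first, we need the moments of $G$. Expanding $G\propto e^{-\eta^2/2}\sinh2\eta$ gives
\begin{equation}
I_n\equiv\int_0^\infty\!\eta^nG\,d\eta=\frac{4e^{-2}}{\sqrt{2\pi}}\,2^{n/2}\,\Gamma\!\left(1+\tfrac n2\right){}_1F_1\!\left(1+\tfrac n2;\tfrac32;2\right).
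\end{equation}
In particular $I_{-3/2}=0.749$, $I_{-1/2}=0.733$ and $I_{1/2}=1.344$, and
\begin{equation}\label{Large}
{\cal R}=\frac{I_{-1/2}}{\sigma^{1/2}}-\frac{I_{-3/2}}{2\sigma^{3/2}}+{\cal O}(\sigma^{-2}),\qquad
\frac{{\cal R}_2}{\cal R}\to\frac{3I_{1/2}}{4\sqrt\pi\,I_{-1/2}}=0.776 .
\end{equation}
Through second order $K_J^{-1/2}=1+16\beta-\lgb-\frac32\lgb^2$, the $\beta^2$ and $\beta\lgb$ terms having cancelled. Combining this with \eqref{Cdef} and \eqref{Large} yields \eqref{Headline}.

At $\lgb=0$ the bracket in \eqref{Headline} is $1+16\beta+795\beta^2$. The second-order term adds to the transparency, and it is as large as the linear term already at $\beta\approx0.02$.

\subsection{Range of validity at finite coupling}\label{Sec:Validity}

Order by order in the couplings, the solution above is regular at every depth. At finite couplings it is not. From \eqref{Hess}, the Ricci scalar in the overlap is
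\begin{equation}
R+20=2\tr N=-\frac{16\,u^4\alpha_Th_+h_-}{1-\alpha_T^2h_+h_-} .
\end{equation}
With $\tilde\alpha=2\alpha_J-\alpha_T$, the characteristics of the gauge field are the null curves of
\begin{equation}\label{Mxi}
u^2M_{AB}dX^AdX^B=-(1-\alpha_T\tilde\alpha\,h_+h_-)\,d\xi_+d\xi_-+\Delta\left(h_+d\xi_+^2+h_-d\xi_-^2\right).
\end{equation}
In the $\xi$ coordinates its determinant is $-\frac14(1-\alpha_T^2h_+h_-)(1-\tilde\alpha^2h_+h_-)$. The evolution is therefore regular and hyperbolic as long as
\begin{equation}\label{Good}
\zeta^2u^8h_+h_-<1,\qquad \zeta\equiv\max\left(|\kappa_T-1|,\;|2\kappa_J-\kappa_T-1|\right).
\end{equation}
For any nonzero couplings this condition fails in part of the overlap beyond the depth $u_*^4=\sqrt{2\pi}\,w/\zeta H$. There either the curvature diverges or the gauge field can no longer be evolved in $t$. Since $mu_*\to0$ with $mw$, this happens close to the boundary.

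For moderate couplings the breakdown cannot affect $R_{\rm LC}$. In the region \eqref{Good}, set $\tanh\theta=\alpha_T\sqrt{h_+h_-}$ and $\tanh\tilde\theta=\tilde\alpha\sqrt{h_+h_-}$. The two families of null curves of \eqref{Mxi} obey
\begin{equation}
\frac{d\xi_\mp}{d\xi_\pm}=\sqrt{\frac{h_\pm}{h_\mp}}\,\tanh\frac{\tilde\theta-\theta}{2},\qquad\text{so that}\qquad\left|\frac{d\xi_\mp}{d\xi_\pm}\right|\leq\zeta u^4h_\pm .
\end{equation}
The characteristics of \eqref{MA} are the lines of constant $\xi_\pm$. Hence $\xi_-+\zeta u^4p(\xi_+)$ does not decrease along any characteristic. If $\Delta\geq0$, the same is true of $\xi_-$ itself.

Let $j=(u/u_*)^4$. For the profiles \eqref{Profiles}, condition \eqref{Good} can fail only if $j\geq1$ and $\xi_-\geq-2w\sqrt{\ln j}$. Any signal from that region therefore leaves the overlap with
\begin{equation}\label{Front}
\frac{x_-}{w}\geq nj-2\sqrt{\ln j}\geq n-\frac1n,\qquad
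n=\frac{\sqrt{2\pi}}{\zeta}\times\begin{cases}\kappa_T,&\Delta\geq0,\\ \kappa_T-\zeta,&\Delta<0.\end{cases}
\end{equation}
The second inequality uses $\ln j\leq j-1$ and assumes $n>0$. By \eqref{Prop}, signals do not move to smaller $x_-$ afterwards. If $n\geq\sqrt{2\pi}$, the bound \eqref{Front} exceeds $2.1$, and the whole window $|x_-|\leq2w$ is protected.

This is the case for all couplings with $\zeta\leq1/3$. It is also the case on both lines \eqref{Lines} for $1/2\leq\kappa_T\leq1$, that is, for $-15/196\leq\lgb\leq0$. On these segments $R_{\rm LC}={\cal R}(\sigma)$ holds nonperturbatively. The second segment ends at $\beta=3/112$, where $K_J=7/16$ and the late-time baryon number on the lightcone is $51\%$ above its value at infinite coupling. For larger couplings we claim our symmetric-collision formulae only order by order.

\subsection{Comparison with simulations}\label{Sec:Compare}

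The thin sheets of Refs.~\cite{FGRS,GS} have $mw=0.1$, so $mt=5$ corresponds to $\sigma=40$. To find the height of the maximum in \eqref{Densities}, we expand the Laplace transform of the kernel:
\begin{equation}
w\rho=\left[\sqrt\pi\,{\cal D}^{1/2}-2{\cal D}+\sqrt\pi\,{\cal D}^{3/2}-\tfrac43{\cal D}^2+\ldots\right]wq(x_-),\qquad {\cal D}=\frac{w\partial_-}{\sigma}.
\end{equation}
At $\sigma=40$ the maximum lies at $x_-=-0.46w$, where these terms are $0.0839-0.0083-0.0003+0.0002$. Its height thus scales locally as $\sigma^{-0.445}$, with an exponent that drifts slowly towards $-1/2$.

This gives two quantitative checks. First, the maxima decay as $t^{-0.89}$ at such times, in agreement with the $t^{-0.9}$ seen for narrow shocks by Chesler and Yaffe~\cite{CY}. Second, since $K_T=1+10\lgb$ at first order, $\lgb=-0.2$ raises the maximum of the energy density by $89\%$. Ref.~\cite{GS} found $88\%$ at the end of its simulation.

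We can also understand the temporary growth of the baryon number on the lightcone that Ref.~\cite{FGRS} found at $\lgb=-0.2$, $\beta=0.05$, and suspected to be unphysical. For small $\sigma$, ${\cal R}\simeq{\cal R}(0)-\sigma$, so growth occurs if $K_J<0$. At these couplings the linearized $K_J$ is $-1$, whereas the full $K_J$ is $+0.24$.

The comparison of $R_{\rm LC}$ itself is less successful. At $\sigma=40$,
\begin{align}
\text{Eq.~\eqref{Linear}:}\qquad R_{\rm LC}&=0.115+1.8\,\beta-0.11\,\lgb,\\
\text{Ref.~\cite{FGRS}:}\qquad R_{\rm LC}&=0.16+6.32\,\beta-0.19\,\lgb .
\end{align}
Finite-width corrections are appreciable at the rear edge of the window. One of them, the baryon number picked up from the opposite sheet, is easily computed at infinite coupling. In the metric \eqref{Inner}, the $X$-derivative part of \eqref{Dual} is $\partial_+(e^{-4b}\partial_-\phi)+\partial_-(e^{-4b}\partial_+\phi)$. The incident field $1-Q(X_+)$ therefore induces the ${\cal O}(\delta)$ term $4u^2P(X_-)Q(X_+)$. By \eqref{Prop}, it adds
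\begin{equation}
\frac{w}{t\sigma}\int_0^\infty d\eta\,G(\eta)\left(\sqrt{1+\sigma\eta}-1\right)^2\approx0.032
\end{equation}
to $R_{\rm LC}$. This closes most of the gap in the constant term.

We have not computed the other ${\cal O}(\delta)$ terms, and we cannot account for the factor of $3.5$ in the coefficient of $\beta$. The same tension appears in the peak baryon density at $\lgb=-0.2$, $\beta=0.025$. We find a first-order increase of $53\%$, while Ref.~\cite{FGRS} reports more than a doubling. A simulation at smaller width would show whether this is a finite-width effect. Equation \eqref{Linear} predicts that the ratio of the coefficients of $\beta$ and $-\lgb$ tends to $16$ as $mw\to0$, at any fixed $\sigma$.

\subsection{Asymmetric collisions}\label{Sec:Dilute}

Finally, let the right-moving sheet carry the baryon number and be so dilute that its gravitational field can be neglected. This is the proton-nucleus limit of Ref.~\cite{AKT}. We now allow any rapidly decaying profiles $q$ and $h\geq0$, of any widths.

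The background is \eqref{Shock}. It has $Y=0$, and the only nonzero component of $W$ is $W_{++}=-2u^2h$. Thus $M_{ab}$ is the shock metric with $h\to\kappa_Jh$, as expected from Ref.~\cite{Hofman}. Equation \eqref{Dual} is exactly
\begin{equation}\label{Probe}
\partial_+\partial_-\phi+\kappa_J\,s^2h(x_+)\,\partial_-^2\phi=\partial_s(s\,\partial_s\phi).
\end{equation}
Take the Laplace transform in $x_-$, with $k>0$. Let $f$ be its ratio to the transform of the incident field $Q(x_-)$, and set $\bar s=ks$. Then
\begin{equation}
\partial_+f=\partial_{\bar s}(\bar s\,\partial_{\bar s}f)-\frac{\kappa_J}{k}\,\bar s^2h(x_+)f,\qquad f\big|_{x_+\to-\infty}=1 .
\end{equation}

The operator $\partial_{\bar s}\bar s\,\partial_{\bar s}$ generates the process $\bar s=|B_\tau|^2$, where $B_\tau$ is planar Brownian motion with $\langle|B_\tau|^2\rangle=\tau$ when started at the origin. For a diffusion equation with a nonnegative potential and unit initial data, the Feynman-Kac formula~\cite{Kac} gives the bounded solution as the path average of the exponential of minus the integrated potential. For $\kappa_J\geq0$ its value at $\bar s=0$ is
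\begin{equation}\label{FK}
{\cal T}_k(x_+)\equiv\frac{\int dx_-\,e^{-kx_-}\,\frac12(\rho+J^z)}{\int dx_-\,e^{-kx_-}\,q(x_-)}=\left\langle e^{-\kappa_JZ/k}\right\rangle,\qquad Z=\int_0^\infty\!d\tau\,h(x_+-\tau)\,|B_\tau|^4 .
\end{equation}
The quantity ${\cal T}_k$ is a smooth analog of $R_{\rm LC}$. It counts the baryon number that crosses the null plane $x_+$ with a lag of less than about $1/k$. Since $e^{-a/k}/k$ is the Laplace transform of the Bessel function $J_0(2\sqrt{ay})$, the current everywhere on the boundary follows from
\begin{equation}\label{Bessel}
\phi\big|_{u=0}=\int_0^\infty dy\;q(x_--y)\left\langle J_0\big(2\sqrt{\kappa_JZy}\,\big)\right\rangle .
\end{equation}

At a fixed energy density of the target, $\kappa_JZ$ depends on the couplings only through the factor
\begin{equation}
K_J=\frac{1-8\hat\beta}{(1+24\hat\beta)\sqrt{1-4\lgb}} .
\end{equation}
Once the target has been reached, $Z>0$. Equation \eqref{FK} then shows that $0<{\cal T}_k\leq1$ and that ${\cal T}_k$ is strictly decreasing in $K_J$. For all profiles and all $k$, transparency therefore increases strictly with $\hat\beta$ over the whole range $-1/24<\hat\beta\leq1/8$. At fixed $\hat\beta<1/8$ it also increases with $-\lgb$. At $\hat\beta=1/8$ the target drops out of \eqref{Probe}, and the baryon number passes through unchanged.

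For a target $h=H\delta(x_+)$ we have $Z=H|B_{x_+}|^4$, with $|B_{x_+}|^2$ exponentially distributed. The average in \eqref{Bessel} is then $(1+4\kappa_JHx_+^2y)^{-1/2}$, which confirms \eqref{Kernel} by an independent route. If the projectile is also thin, the fraction of its baryon number that has been reflected to $z<0$ at time $t$ is
\begin{equation}
1-\left(1+4K_J\,m^3t^3\right)^{-1/2}.
\end{equation}

\section{Discussion and Outlook}\label{Sec:Discussion}

The increase of baryon transparency found in Ref.~\cite{FGRS} is not an artifact of linearizing in the couplings. It holds to all orders along two lines for symmetric collisions of thin sheets, and for every $\beta$ with $\kappa_J\geq0$ when the projectile is dilute. The mechanism is the same in both cases. Baryon number leaves the lightcone because the bulk gauge field is delayed by the opposite sheet, and this delay is proportional to $1+2a_2/3$.

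This factor vanishes at $a_2=-3/2$, the value for a current carried by free fermions~\cite{HM}. In the dilute limit the model is thus fully transparent exactly when $\langle JJT\rangle$ has the form appropriate to free quarks. This suggests that, for the early stage of a collision, $\beta$ might be better calibrated by $a_2$ than by the equilibrium susceptibility.

Our results concern the action \eqref{Action}. In a complete theory, six-derivative terms would compete with the second-order terms in \eqref{Headline}, and sizable four-derivative couplings require new higher-spin states~\cite{CEMZ}. The breakdown found in Section~\ref{Sec:Validity} shows where a collision of thin sheets would need such additional physics.

For symmetric collisions we have not addressed thick sheets or the plasma at mid-rapidity. The most useful next step is the complete ${\cal O}(\delta)$ correction, which would test whether finite width explains the disagreement in Section~\ref{Sec:Compare}.

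\appendix
\section{The gravitational equations with planar symmetry}\label{App}

At $\epsilon=0$ the field equations of \eqref{Action} are $G^\mu{}_\nu-6\delta^\mu_\nu/L^2+\frac12\hat\lambda E^\mu{}_\nu=0$, where
\begin{equation}
G^\mu{}_\nu=-\tfrac14\,\delta^{\mu\alpha\beta}_{\nu\rho\sigma}R^{\rho\sigma}{}_{\alpha\beta},\qquad
E^\mu{}_\nu=-\tfrac18\,\delta^{\mu\alpha\beta\gamma\delta}_{\nu\rho\sigma\kappa\tau}R^{\rho\sigma}{}_{\alpha\beta}R^{\kappa\tau}{}_{\gamma\delta}.
\end{equation}
Write the Riemann tensor as that of unit AdS plus a remainder ${\cal F}$. Then $G=6+G[{\cal F}]$ and $E=-12-4G[{\cal F}]+E[{\cal F}]$. The constant terms cancel because $1/L^2=1-\hat\lambda$, leaving
\begin{equation}\label{Shifted}
G[{\cal F}]+\tfrac{\nu}{4}E[{\cal F}]=0 .
\end{equation}

Suppose first that $W$ and ${\cal G}$ are diagonal in an orthonormal frame. The sectional curvatures of ${\cal F}$ are $-Y$ for the transverse plane, $-W^a{}_a$ for a mixed plane, and $-{\cal G}^a{}_a$ for the plane of $g_{ab}$ orthogonal to direction $a$ (no sums). A diagonal component of $G[{\cal F}]$ is minus the sum of the six sectional curvatures orthogonal to that direction. The same component of $E[{\cal F}]$ is $-4$ times the sum of their products over the three pairs of complementary planes. The $(a,b)$ and transverse components of \eqref{Shifted} are therefore
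\begin{align}
(1-\nu Y)\,{\cal G}&=2W-(2\tr W+Y)\,\mathbf{1}+2\nu\cof W,\label{GravA}\\
\tr{\cal G}+\tr W&=\nu\tr({\cal G}W),\label{GravB}
\end{align}
where $\cof W=W^2-W\tr W+\frac12[(\tr W)^2-\tr W^2]\mathbf{1}$. Covariant expressions of these degrees are fixed by their values on diagonal matrices, so the equations hold in general. As a check, on a black brane with $\Sigma=r$ the $tt$ component of \eqref{GravA} integrates to $Y-\nu Y^2/2\propto r^{-4}$, which is the Gauss-Bonnet solution.

Linearized about AdS, \eqref{Shifted} is Einstein's equation. Write $g_{\mu\nu}=(\eta_{\mu\nu}+k_{\mu\nu})/u^2$ in the gauge $k_{-\mu}=0$, with $k_{\mu\nu}\to0$ as $x_-\to-\infty$. The $(--)$ equation makes $k_{\mu\nu}$ traceless, so $k_{ij}=2b\,\delta_{ij}$ in the transverse plane implies $k_{uu}=-4b$. With $\Box$ the flat wave operator and $D_\nu=\partial^\rho k_{\rho\nu}-3k_{u\nu}/u$, the remaining equations are
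\begin{equation}
\partial_\mu D_\nu+\partial_\nu D_\mu-\left(\Box-\frac3u\partial_u\right)k_{\mu\nu}+2\eta_{\mu\nu}\left(\frac{k_{uu}}{u^2}-\frac{D_u}{u}\right)=0 .
\end{equation}
The $(-u)$ component gives $D_u=0$. The transverse components then give $\Box b-3\partial_ub/u+4b/u^2=0$, which is \eqref{Free} for $b/u^2$.

In this gauge $W_{--}=\partial_-^2b$, so $U=-W_{--}/2u^2$ also obeys \eqref{Free}. Because $W$ vanishes in AdS, $U$ is gauge invariant at linear order. We may thus evaluate its boundary value in Fefferman-Graham gauge, where $k_{--}=u^4t_{--}+\ldots$ and $W_{--}=-2u^2t_{--}+{\cal O}(u^4)$. Hence $U|_{u=0}=t_{--}=T_{--}/\sqrt{1-4\lgb}$, as used in Section~\ref{Sec:Analysis}.

\end{document}
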